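\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Nilpotent groups of automorphisms in every genus]{The largest nilpotent group of automorphisms\\ of a Riemann surface in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Compact Riemann surfaces, nilpotent groups, regular maps}
\subjclass[2020]{30F10, 14H37, 20D15, 20H10, 05C10}

\begin{abstract}
We give a closed formula, valid for every $g\geqslant 2$, for the largest order of a nilpotent group of automorphisms of a compact Riemann surface of genus $g$. We also decide for which $g$ only one surface attains this order. This answers questions raised by Farb. The main step is to find all the orders of the $2$-groups that act with a prescribed signature. This step proves the conjecture of Hou, Feng and Kwon on the types of regular maps of order $2^n$. It rests on a divisibility property of the degrees of line bundles that are invariant under a $p$-group.
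\end{abstract}

\maketitle

\section{Introduction}

By Hurwitz's theorem, a group of automorphisms of a compact Riemann surface of genus $g\geqslant 2$ has order at most $84(g-1)$. Accola \cite{Ac} and Maclachlan \cite{Mac69} showed that the order $8g+8$ occurs in every genus. Between these bounds the largest order varies irregularly with $g$.

For some classes of groups the maximum is known in every genus. The classical example is that of cyclic groups, where it equals $4g+2$; see \cite{Wi} and \cite{Ha}. It is attained only by Wiman's curve
$$y^2=x^{2g+1}-1,$$
which is therefore a distinguished point of the moduli space $\mathscr{M}_g$. For abelian groups the maximum is $4g+4$; see \cite{Mac65}.

This article deals with nilpotent groups. We write
$$\nu(g)=\max\{|G| : G\leqslant \Aut(X) \text{ is nilpotent and } X\in\mathscr{M}_g\}.$$
Macbeath \cite{Mb} characterised the signatures with which some nilpotent group acts. Zomorrodian \cite{Z1} deduced that $\nu(g)\leqslant 16(g-1)$, with equality exactly when $g-1$ is a power of two. He later found the corresponding bounds for $p$-groups \cite{Z2}, and Reyes-Carocca \cite{RC} extended these bounds to families of surfaces. These results do not determine $\nu(g)$ for a general value of $g$.

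In his list of problems \cite[\S2]{Fa}, Farb asks how often the upper and lower bounds for special classes of groups, nilpotent groups among them, are attained. Looking for canonical basepoints of $\mathscr{M}_g$ other than Wiman's curve, he also asks whether having a nilpotent automorphism group of the largest possible order singles out one surface of genus $g$.

To compute $\nu(g)$ one must know how small a $2$-group acting with a given signature can be. This question already arises for the signatures $(0;2,2^s,2^t)$, which correspond to regular maps. Hou, Feng and Kwon \cite{HFK} considered regular maps with $2^n$ automorphisms and type $\{2^s,2^t\}$, where $n\geqslant 12$ and $2\leqslant s\leqslant t\leqslant n-2$. They constructed such maps when $s+t\leqslant n$ or $s=t$, and conjectured that there are no other types. They proved this for $t=n-2$ and $t=n-3$, and checked it by computer for $n\leqslant 12$.

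\medskip

We obtain the following results.

\medskip

{\bf a.} We find, for every signature, all the orders of the $2$-groups acting with that signature. In particular, we prove the conjecture of Hou, Feng and Kwon.

\medskip

{\bf b.} We compute $\nu(g)$ for every $g\geqslant 2$. Outside four sparse families of genera, it is read off from the binary expansion of $g$.

\medskip

{\bf c.} We show that the lower bound $\nu(g)\geqslant 4g+4$ is an equality on a set of natural density $3/16$.

\medskip

{\bf d.} We determine all the genera for which exactly one surface has a nilpotent group of automorphisms of order $\nu(g)$. They include almost every even genus and no odd genus.

\medskip

{\bf e.} We show that if the full automorphism group is required to be nilpotent, then uniqueness still holds on a set of positive density and fails on another.

\section{Preliminaries}

A finite group $G$ acts on a compact Riemann surface $X$ of genus $g\geqslant 2$ with \emph{signature} $\sigma=(\gamma;m_1,\ldots,m_r)$ if $X/G$ has genus $\gamma$ and $X\to X/G$ has $r$ branch values, with indices $m_1,\ldots,m_r$. Such an action corresponds to an epimorphism $\Delta\to G$ with torsion-free kernel $\Gamma$, where $X\cong\mathbb{H}/\Gamma$ and $\Delta$ is a Fuchsian group with presentation
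$$\langle \alpha_1,\beta_1,\ldots,\alpha_\gamma,\beta_\gamma,x_1,\ldots,x_r : x_1^{m_1}=\cdots=x_r^{m_r}=\Pi_j[\alpha_j,\beta_j]\,\Pi_i x_i=1\rangle .$$
We call $\Gamma$ a \emph{surface kernel}, and use the same letters for the generators of $\Delta$ and their images. The ordering of the periods $m_i$ is immaterial. The Riemann--Hurwitz formula reads
$$2g-2=|G|\,\mu(\sigma), \quad\text{where}\quad \mu(\sigma)=2\gamma-2+\Sigma_i(1-1/m_i).$$
A signature is \emph{hyperbolic} if $\mu(\sigma)>0$.

By Riemann's existence theorem, any generators $x_1,\ldots,x_r$ of $G$ with product $1$ and orders $m_i$ come from an action on a compact Riemann surface, possibly of genus $0$ or $1$, with quotient $\mathbb{P}^1$. The element $x_i$ generates the stabiliser of a point over the $i$-th branch value, and rotates about this point through the angle $2\pi/m_i$.

We need two standard facts about nilpotent actions; see \cite{Mb} and \cite{Z1}.

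\begin{lemma}\label{up}
Every surface kernel $\Gamma$ of $p$-power index in $\Delta$ contains a surface kernel of $\Delta$ with index $p$.
\end{lemma}

\begin{proof}
The $p$-group $\Delta/\Gamma$ preserves a hyperplane of $H_1(\Gamma,\mathbb{F}_p)\neq 0$.
\end{proof}

\begin{lemma}\label{local}
Let $G$ be nilpotent and act with $\gamma=0$, and let $p$ be a prime dividing $|G|$. Then $p$ divides at least two periods. If it divides exactly two, then the Sylow $p$-subgroup of $G$ is cyclic and its order is the $p$-part of each of them.
\end{lemma}

\begin{proof}
The Sylow $p$-subgroup is a direct factor of $G$. It is generated by the $p$-parts of the $x_i$, and their product is $1$.
\end{proof}

Singerman \cite{Si} listed all the proper inclusions of a triangle group $\Delta$ in a Fuchsian group. We use the following consequences of his list.
\begin{enumerate}
\item[(S1)] If $\Delta$ has signature $(0;2,n,n')$ with $n<n'$, there is an inclusion only if $n'=2n$. It is non-normal of index $3$, and the larger group has signature $(0;2,3,2n)$.
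\item[(S2)] For $(0;2,n,n)$ with $n>8$, the index is $2$ and the larger group has signature $(0;2,4,n)$.
\item[(S3)] For $(0;3,6,2\cdot 3^l)$ with $l\geqslant 3$, there is no inclusion.
\item[(S4)] For $(0;3,3,3^l)$ and $(0;3,9,9)$ the index divides $4$. For $(0;5,5,5)$ it divides $6$.
\end{enumerate}
Let $\mathscr{N}(\Delta)$ be the normaliser of a triangle group $\Delta$ in $\mathrm{PSL}_2(\mathbb{R})$. Then $\mathscr{N}(\Delta)/\Delta$ is the group of those permutations of the three branch values which preserve the periods.

A holomorphic line bundle $L$ on $X$ is \emph{$G$-invariant} if $h^*L\cong L$ for all $h\in G$. We do not assume that the action of $G$ lifts to $L$. The lifts of the individual elements of $G$ form a central extension of $G$ by $\mathbb{C}^*$; see \cite{Do}.

We write $\Z_n$ for the cyclic group of order $n$, $\mathbf{D}_n$ for the dihedral group of order $2n$, and $\omega_n=\exp(2\pi i/n)$. The largest power of two dividing $n$ is denoted by $\lambda(n)$.

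\section{Statement of the results}

Our lower bounds for the orders of groups all come from the following theorem.

\begin{theorem}\label{degree}
Let $G$ be a finite $p$-group of automorphisms of a compact Riemann surface $X$ of any genus. Assume that $G$ has two cyclic subgroups of order $q$ with trivial intersection. Then $q$ divides $2\deg L$ for every $G$-invariant line bundle $L$ on $X$.
\end{theorem}

The next result is the analogue for $2$-groups of Harvey's theorem \cite{Ha} on cyclic groups.

\begin{theorem}\label{two}
Let $\sigma=(\gamma;m_1,\ldots,m_r)$ be a hyperbolic signature, where $r\geqslant 1$ and $2\leqslant m_1\leqslant\cdots\leqslant m_r$ are powers of two. Let $\kappa$ be the number of periods equal to $m_r$. Some group of order $2^n$ acts with signature $\sigma$ if and only if $2^n\geqslant d(\sigma)$, where
$$d(\sigma)=\begin{cases}
m_r & \text{if $\kappa$ is even,}\\
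m_r\max\{2,m_2/2\} & \text{if $\kappa$ is odd and $\gamma=0$,}\\
2m_r & \text{if $\kappa$ is odd, $\gamma\geqslant 1$, $r\geqslant 3$ and $m_2\leqslant 4$,}\\
4m_r & \text{otherwise.}
\end{cases}$$
\end{theorem}

For $g\geqslant 2$ we set
$$N=2g-2,\quad V=\lambda(N),\quad F=\lambda(N+V),\quad E=\lambda(N+V+F),$$
so that $2\leqslant V<F<E$. We define
$$\nu_0(g)=\begin{cases}
2N+2V+2F & \text{if } E\leqslant VF,\\
2N+4+F & \text{if $E>VF$ and $g$ is even,}\\
2N+2V & \text{if $E>VF$ and $g$ is odd.}
\end{cases}$$
We call $g$ \emph{exceptional} if $N$ appears in the table below, whose rows are mutually exclusive. The table defines $\nu_1(g)$ for such $g$, and we put $\nu_1(g)=0$ for all other $g$. There are $O(\log^2x)$ exceptional genera up to $x$.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
row & $N$ & range & $\nu_1(g)$ & signature\\ \hline
A & $3^j(3^l-1)$ & $j>l\geqslant 1$ & $3^{j+l+1}$ & $(0;3,3,3^{l+1})$\\
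B & $3^l(3^l-1)$ & $l\geqslant 3$ & $2\cdot 3^{2l}$ & $(0;3,6,2\cdot 3^l)$\\
C & $4\cdot 3^j$ & $j\geqslant 3$ & $3^{j+2}$ & $(0;3,9,9)$\\
D & $2\cdot 5^j$ & $j\geqslant 2$ & $5^{j+1}$ & $(0;5,5,5)$\\ \hline
\end{tabular}
\end{center}
\medskip

\begin{theorem}\label{formula}
For every $g\geqslant 2$ we have $\nu(g)=\max\{\nu_0(g),\nu_1(g)\}$.
\end{theorem}

For $g=2,\ldots,12$ the values are $16,32,32,64,28,64,64,128,81,64,56$.

\begin{corollary}\label{density}
Let $g$ be non-exceptional. Then $\nu(g)=4g+4$ if and only if either $g\equiv 6 \bmod 8$, or $g+1=2^ju$ with $j\geqslant 2$ and $u\equiv 7\bmod 8$. The genera with $\nu(g)=4g+4$ have natural density $3/16$, and the least of them is $6$.
\end{corollary}

We call a surface of genus $g$ \emph{extremal} if it has a nilpotent group of automorphisms of order $\nu(g)$.

\begin{theorem}\label{unique}
There is exactly one extremal surface of genus $g$, up to isomorphism, if and only if either $g=26$, or $g$ is even and $\nu_0(g)>\nu_1(g)$.

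In the latter case write $g=hu$ with $h=\lambda(g)$. The extremal surface is then represented by
$$y^{u+1}=x^{(u+1)/2}(x^h-x^{-h}) \quad\text{if } u\equiv 1\bmod 4, \text{ where } \nu(g)=4g+4h,$$
$$y^{2u+1}=x^{h/2}-x^{-h/2} \quad\text{if } u\equiv 3\bmod 4, \text{ where } \nu(g)=4g+2h.$$
\end{theorem}

When $g+1$ is a power of two we have $\nu(g)=8g+8$. In these genera, two surfaces with that many automorphisms were already known from Kulkarni's work \cite{Ku}.

Farb's question can also be read as one about full automorphism groups. We do not list all the genera with uniqueness in that sense, but the answer is again negative in general.

\begin{corollary}\label{full}
Among the surfaces of genus $g$ whose full automorphism group is nilpotent, consider those for which this group is largest. There is exactly one such surface for all $g$ in a set of density $3/8$. There are at least two for all $g$ in a set of density $5/12$.
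\end{corollary}

\section{Regular maps and hypermaps}

An orientably-regular hypermap of type $(a,b,c)$ amounts to a finite group together with generators of orders $a,b,c$ and product $1$. The group is its orientation-preserving automorphism group. Maps are the case $a=2$. Those with a nilpotent group decompose as products of ones with a $p$-group; see \cite{MNS} and \cite{HNW}. For three periods, Theorem \ref{two} takes the following form.

\begin{theorem}\label{hyper}
Let $a\leqslant b\leqslant c$ be powers of two with $\frac1a+\frac1b+\frac1c<1$. There is an orientably-regular hypermap of type $(a,b,c)$ with $2^n$ orientation-preserving automorphisms if and only if
$$2^n\geqslant c \ \text{ when } a<b=c, \qquad 2^n\geqslant bc/2 \ \text{ otherwise.}$$
\end{theorem}

In \cite{HFK} a map is called regular if its full automorphism group is transitive on flags, and its order is the order of that group. The next corollary contains \cite[Conjecture 3.4]{HFK}.

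\begin{corollary}
Let $2\leqslant s<t$. If $s+t>n$, then there is no regular map of order $2^n$ and type $\{2^s,2^t\}$.
\end{corollary}

\begin{proof}
The group of such a map is generated by involutions $\rho_0,\rho_1,\rho_2$ such that $\rho_0\rho_1$ and $\rho_1\rho_2$ have orders $2^s$ and $2^t$, and $(\rho_2\rho_0)^2=1$. As $s\neq t$, the element $\rho_2\rho_0$ has order two. These three products generate a subgroup $R$ of index at most two.

Suppose that the index is one. Then the group has two generators, so by the Burnside basis theorem it is generated by two of the $\rho_i$ and is dihedral. But a dihedral group is not generated by elements of order at least four. Hence $|R|=2^{n-1}$, and Theorem \ref{hyper} gives $n-1\geqslant s+t-1$.
\end{proof}

\section{Proof of Theorem \ref{degree}}

We argue by induction on $|G|$, and may assume $q>1$. Let $A$ and $B$ be the two given subgroups.

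A non-trivial cyclic $p$-group has only one subgroup of order $p$. Hence every cyclic subgroup of $G$ meets $A$ or $B$ trivially, and so has index at least $q$. Since the stabilisers of points are cyclic,
\begin{equation}\label{orbits}
\text{the length of every $G$-orbit in $X$ is divisible by $q$.}
\end{equation}

Let $\tau\in A$ have order $p$. Suppose that $\tau$ is not central. Then $\langle\tau\rangle$ is not normal, so $A$ has a conjugate $A'$ with $A\cap A'=1$. A maximal subgroup containing $A$ is normal, so it also contains $A'$. The induction hypothesis applied to that subgroup gives the result. We may therefore assume that $\tau$ is central.

We now push $L$ down to $Y=X/\langle\tau\rangle$, using the commutator of lifts as in the theory of theta groups \cite[\S23]{Mu}. Choose a lift $\tilde\tau$ of $\tau$ to $L$ with $\tilde\tau^p=1$. If $\tilde h$ is any lift of $h\in G$, then
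$$\tilde h\tilde\tau\tilde h^{-1}=\epsilon(h)\tilde\tau,$$
and this defines a homomorphism $\epsilon:G\to\langle\omega_p\rangle$. Let $H=\ker\epsilon$. A central extension of a cyclic group is abelian, so $H$ contains $A$. It also contains $B^p$. The images of $A$ and $B^p$ in $H/\langle\tau\rangle$ are cyclic of order $q/p$ and intersect trivially.

Let $\pi:X\to Y$ be the quotient map, and let $L'$ be the line bundle on $Y$ whose local sections are the $\tilde\tau$-invariant local sections of $L$. The lifts of elements of $H$ commute with $\tilde\tau$, so $L'$ is invariant under the group $H/\langle\tau\rangle$ of automorphisms of $Y$. By induction,
\begin{equation}\label{ind}
q \text{ divides } 2p\deg L'.
\end{equation}

Let $P$ be a fixed point of $\tau$. Suppose that $\tau$ acts on $T_PX$ by $\alpha_P$ and that $\tilde\tau$ acts on the fibre $L_P$ by $\beta_P$. The least order of vanishing at $P$ of an invariant local section is the integer $n_P\in\{0,\ldots,p-1\}$ with $\alpha_P^{n_P}=\beta_P$. Thus $\pi^*L'\cong L(-\Sigma_P n_PP)$ and
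\begin{equation}\label{deg}
\deg L=p\deg L'+\Sigma_P n_P .
\end{equation}

The fixed points of $\tau$ form a union of $G$-orbits. For $h\in G$ we have
$$\alpha_{hP}=\alpha_P \quad\text{and}\quad \beta_{hP}=\epsilon(h)^{-1}\beta_P .$$
Let $O$ be one of these orbits. If $\epsilon$ is trivial then $n_P$ is constant on $O$. Otherwise it takes each of the values $0,\ldots,p-1$ equally often on $O$. In both cases $2\Sigma_{P\in O}n_P$ is a multiple of $|O|$. The theorem follows from \eqref{orbits}, \eqref{ind} and \eqref{deg}. \qed

\medskip

We shall apply the theorem in the following form.

\begin{proposition}\label{kummer}
Let $G$ be a finite $p$-group generated by elements $x_1,\ldots,x_r$ with product $1$ and orders $m_i$. Let $Z$ be a central cyclic subgroup of order $d$, and let $\chi$ be a faithful character of $Z$. Set $e_i=|Z\cap\langle x_i\rangle|$ and define $0\leqslant u_i<e_i$ by
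$$\chi(x_i^{m_i/e_i})=\omega_{e_i}^{u_i}.$$
If $G/Z$ has two cyclic subgroups of order $q$ with trivial intersection, then
$$qd \ \text{ divides }\ 2\,\Sigma_i\, u_i|G|/m_i .$$
\end{proposition}

\begin{proof}
Let $G$ act on a surface $X$ according to the given generators, and put $Y=X/Z$. There is a non-zero meromorphic function $\varphi$ on $X$ with $\varphi\circ c=\chi(c)\varphi$ for all $c\in Z$. Then $\varphi^d$ is a function on $Y$. Write its divisor as $dD+R$, where the coefficients of $R$ lie in $\{0,\ldots,d-1\}$.

Let $h\in G$. As $Z$ is central, $(\varphi\circ h)/\varphi$ is a function $\psi_h$ on $Y$, and
$$h^*(dD+R)=d(D+\operatorname{div}\psi_h)+R.$$
Hence $h^*R=R$, and $h^*D$ is linearly equivalent to $D$. So $\mathcal{O}(D)$ is $G/Z$-invariant, of degree $-\deg R/d$.

The divisor $R$ is supported over the branch values of $X\to X/G$. Consider a point over the $i$-th of them about which $x_i$ rotates through $2\pi/m_i$. There the order of $\varphi$ is congruent to $u_i$ modulo $e_i$. So $R$ has coefficient $u_id/e_i$ at each of the $|G|e_i/(dm_i)$ points of $Y$ over this branch value. Thus $\deg R=\Sigma_iu_i|G|/m_i$, and we conclude by Theorem \ref{degree}.
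\end{proof}

\section{Proof of Theorem \ref{two}}

Put $c=m_r$. By Lemma \ref{up}, it suffices to show that $d(\sigma)$ is the least order of a $2$-group $G$ acting with signature $\sigma$. Clearly $|G|\geqslant c$, and equality forces $G\cong\Z_c$.

A sum of elements of $\Z_c$ is a generator exactly when an odd number of the summands are generators. If $\kappa$ is even, we choose any $x_1,\ldots,x_{r-1}\in\Z_c$ of the required orders, and then $x_r$ has order $c$. If $\kappa$ is odd, the same observation shows that $\Z_c$ does not act. From now on $\kappa$ is odd, and therefore $|G|\geqslant 2c$.

\subsection*{The lower bound for $\gamma=0$}
Let $I=\{i: m_i\geqslant m_2\}$ and $Z=\bigcap_{i\in I}\langle x_i\rangle$, and put $d=|Z|$. The elements $x_2,\ldots,x_r$ generate $G$, so $Z$ is central. The subgroups of $\langle x_r\rangle$ form a chain, so $Z=\langle x_j\rangle\cap\langle x_r\rangle$ for some $j\in I$.

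If $d=1$, then $|G|\geqslant m_jc\geqslant m_2c$. Assume $d>1$. The images of $\langle x_j\rangle$ and $\langle x_r\rangle$ in $G/Z$ intersect trivially and have order at least $m_2/d$. Proposition \ref{kummer}, with $q=m_2/d$, shows that
$$m_2 \ \text{ divides }\ \frac{2|G|}{c}\,\sum_i u_i\frac{c}{m_i}.$$
If $m_i=c$ then $i\in I$, so $e_i=d>1$ and $u_i$ is odd. The other terms of the sum are even. As $\kappa$ is odd the sum is odd, and hence $|G|\geqslant m_2c/2$.

\subsection*{The construction for $\gamma=0$}
We only assume here that $r\geqslant 3$ and that $\kappa$ is odd. For regular maps, examples attaining the bound appear in \cite[Theorem 3.2]{HFK}, where they are also obtained by identifying two central involutions.

Select two periods $a\leqslant b$ by taking $(a,b)=(m_1,m_2)$ if $m_2<c$, and $(a,b)=(c,c)$ if $m_2=c$. Then $b=m_2$, and an odd number of the remaining periods equal $c$. We list the selected periods first. In
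$$\mathbf{D}_c\times\Z_b=\langle \rho,s:\rho^c=s^2=(s\rho)^2=1\rangle\times\langle\zeta\rangle$$
consider the elements
$$x_1=s\zeta^{b/a},\qquad x_2=s\rho\zeta^{-1},\qquad w=x_1x_2=\rho\zeta^{b/a-1}.$$
Their orders are $a$, $b$ and $c$. By the observation on $\Z_c$, we can choose $x_3,\ldots,x_r\in\langle w\rangle$ with the remaining periods as orders and with product $w^{-1}$.

The group $G_0=\langle x_1,x_2\rangle$ has commutator subgroup $\langle\rho^2\rangle$. Modulo this subgroup, $x_2$ has order $b$, and $\langle x_2\rangle$ contains $x_1^2$ but not $x_1$. Hence $|G_0|=bc$, which is the required order when $b=2$.

If $b\geqslant 4$, then $\delta=\rho^{c/2}\zeta^{b/2}$ is a central involution of $G_0$. The involutions of $\langle x_1\rangle$ and $\langle x_2\rangle$ are among $s\zeta^{b/2}$ and $\zeta^{b/2}$. That of $\langle w\rangle$ is $\rho^{c/2}$, because $b<c$ or $a=b$. None of them is $\delta$, so all the $x_i$ keep their orders in $G_0/\langle\delta\rangle$. This group has order $bc/2$. For later use we note that $w^{c/2}$ is central in it.

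\subsection*{The case $\gamma\geqslant 1$}
In $\mathbf{D}_{2c}=\langle\rho,s\rangle$ choose $x_1,\ldots,x_r\in\langle\rho^2\rangle$ of the required orders. Their product generates $\langle\rho^2\rangle$, so its inverse is $[s,\rho^j]$ for some odd $j$. Thus this group of order $4c$ acts with signature $\sigma$. If $r\geqslant 3$ and $m_2\leqslant 4$, the previous construction, with all $\alpha_j=\beta_j=1$, gives a group of order $2c$.

Conversely, suppose that $|G|=2c$, and put $C=\langle x_r\rangle$. The group $G/C^2$ has order four, so $\Pi_ix_i\in G'\leqslant C^2$. Since $\kappa$ is odd, not all the $x_i$ lie in $C$. The number of those outside $C$ is even, so it is at least two and $r\geqslant 3$.

Suppose that $m_2\geqslant 8$. Then $G\setminus C$ contains an element of order at least $8$, so $G$ is not dihedral, semidihedral or generalised quaternion. By the classification of the $2$-groups with a cyclic subgroup of index two \cite[Theorem 1.2]{Be}, the group $G$ is abelian or modular. As $c\geqslant 8$, in both cases $x\mapsto x^{c/2}$ is a homomorphism onto a cyclic group. Applied to the long relation, it makes an odd power of an involution trivial. This contradiction shows that $m_2\leqslant 4$. \qed

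\section{Proof of Theorem \ref{formula}}

We first need the corresponding result for one family of $3$-groups.

\begin{proposition}\label{three}
Let $l\geqslant 2$. Some group of order $3^n$ acts with signature $(0;3,3,3^l)$ if and only if $n\geqslant 2l$.
\end{proposition}

\begin{proof}
Put $c=3^l$. Let $G=\langle x,y\rangle$ be a $3$-group in which $x$ and $y$ have order three and $w=xy$ has order $c$. Setting $w_i=x^{-i}wx^i$, the relation $y^3=1$ becomes $w_1w_2w_3=1$. The subgroup $H=\langle w_1,w_2,w_3\rangle$ is the normal closure of $w$. It has index three, since $G$ is not cyclic.

Let $Z=\langle w_1\rangle\cap\langle w_2\rangle$ and $d=|Z|$. The conjugate $x^{-1}Zx=\langle w_2\rangle\cap\langle w_3\rangle$ is a subgroup of $\langle w_2\rangle$ of the same order, so it equals $Z$. Thus $Z$ lies in every $\langle w_i\rangle$ and is central in $H$. If $d\leqslant 3$, then $|G|=3|H|\geqslant 3c^2/d\geqslant c^2$.

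Assume $d\geqslant 9$. Conjugation by $x$ raises the elements of $Z$ to a power $\theta$ with $\theta^3\equiv 1\bmod d$. Hence $\theta\equiv 1\bmod 3$ and $1+\theta+\theta^2\equiv 3\bmod 9$. Apply Proposition \ref{kummer} to $H$, with $q=c/d$. Here $u_3$ is prime to three and $u_i\equiv\theta^iu_3\bmod d$, so $u_1+u_2+u_3$ is divisible by three exactly once. Therefore $c$ divides $3|H|/c$, and again $|G|\geqslant c^2$.

For the converse, let $R=\Z[\omega_3]/(1-\omega_3)^{2l-1}$. The group $R\rtimes\langle\omega_3\rangle$ has order $c^2$, and all its elements outside $R$ have order three. It is generated by $x=\omega_3$ and $w=1\in R$, and $w$ has order $c$. We conclude by Lemma \ref{up}. Note that $w^{c/3}$ is central in this group.
\end{proof}

The Riemann--Hurwitz formula now shows that every row of the table is realised by a nilpotent group. Row A comes from Proposition \ref{three}. For row B we multiply its group of order $3^{2l}$ by $\Z_2$. For rows C and D we apply Lemma \ref{up} to the actions of $\Z_9$ and $\Z_5$ given by $(3,1,5)$ and $(1,1,3)$.

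Let $G$ be nilpotent of order $\nu(g)$, acting in genus $g$ with signature $\sigma$. Since $|G|\geqslant 4g+4$, the group $G$ is not cyclic and $\mu(\sigma)<\frac12$. It follows that $\gamma=0$ and $r\in\{3,4\}$.

\medskip

\emph{Claim.} One of the following holds.
\begin{enumerate}
\item $\sigma=(0;2,mt,kt)$, where $t$ is odd and $2\leqslant m\leqslant k$ are powers of two.
\item $g$ is exceptional, and $\sigma$ and $|G|$ are as in the table.
\item $(g,|G|)$ is $(19,81)$ or $(37,162)$.
\end{enumerate}

\medskip

We order the periods increasingly and use Lemma \ref{local} throughout. If $r=4$, the periods are $(2,2,2,k)$, or $(2,2,3,k)$ with $k\leqslant 5$. In the second case $k=3$ and $G$ would be cyclic. In the first, $k$ is a power of two. If $r=3$, then $\Sigma_i 1/m_i>\frac12$, and so $m_1\leqslant 5$.
\begin{itemize}
\item If $m_1=2$, then $m_2$ and $m_3$ have the same odd part. Both are even since $G$ is not cyclic. This is (1).
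\item If $m_1=3$, then $m_2$ and $m_3$ have the same part prime to three. Both are multiples of three since $G$ is not cyclic. As $m_2<12$, the periods are $(3,3,3^{l+1})$, $(3,6,2\cdot3^l)$ or $(3,9,9)$, with $l\geqslant 1$.
\item If $m_1=4$, the periods are $(4,4,k)$ with $k$ a power of two, or $(4,6,6)$. In the latter case $G\cong\mathbf{D}_4\times\Z_3$ and $g=6$, so $|G|<4g+4$.
\item If $m_1=5$, the periods are $(5,5,5)$.
\end{itemize}

For $(2,2,2,k)$ and $(4,4,k)$, the group $G$ is a $2$-group and Theorem \ref{two} gives $|G|\geqslant 2k$. By the same theorem a group of order $2|G|$ acts with signature $(0;2,4,2k)$. It does so in the same genus, contradicting the maximality of $|G|$.

For $(3,3,3^{l+1})$, write $|G|=3^{j+l+1}$. Then $N=3^j(3^l-1)$, and $j>l$ by Proposition \ref{three}. This is row A.

For $(3,6,2\cdot 3^l)$, write $|G|=2\cdot3^{j+l}$. Again $N=3^j(3^l-1)$. We have $j\leqslant l$, since otherwise row A gives a larger group. If $l=1$ then $|G|<4g+4$. If $l\geqslant 2$, Proposition \ref{three} forces $j=l$. This is row B, or the pair $(37,162)$ when $l=2$.

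For $(3,9,9)$ we have $N=4\cdot 3^j$ and $|G|=3^{j+2}$. For $(5,5,5)$ we have $N=2\cdot 5^j$ and $|G|=5^{j+1}$. In both cases $|G|\geqslant 4g+4$ requires $j\geqslant 2$. We obtain rows C and D and the pair $(19,81)$, and the claim is proved.

\medskip

We now determine the largest nilpotent groups that act in genus $g$ with a signature as in (1). By Lemma \ref{local}, such a group is $P\times\Z_t$, where $P$ is a $2$-group with generators $x,y,z$ of orders $2,m,k$ and product $1$. This is the decomposition of \cite{MNS}. Conversely, for any such $P$ and odd $t$, the triple $(x,0),(y,1),(z,-1)$ defines an action of $P\times\Z_t$. With
$$v=|P|/k,\qquad f=|P|/m,\qquad e=|P|/2,$$
the Riemann--Hurwitz formula becomes
\begin{equation}\label{rh}
N+v+f=et, \quad\text{so that}\quad |P\times\Z_t|=2(N+v+f).
\end{equation}

\subsection*{Case 1} Assume $4\leqslant m<k$. Then $v<f<e$ are powers of two, and \eqref{rh} forces $(v,f,e)=(V,F,E)$. Thus $m=2E/F$, $k=2E/V$ and $|P|=2E$. By Theorem \ref{two}, such a group $P$ exists if and only if $2|P|\geqslant mk$, that is, if and only if $E\leqslant VF$. The resulting order is $2N+2V+2F$.

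\subsection*{Case 2} Assume $m=2$. Then $P\cong\mathbf{D}_k$, and \eqref{rh} says that $2g=k(t-1)$. This has a solution with $t$ odd exactly when $k$ divides $g$. So $g$ is even, and the largest choice is $k=\lambda(g)=F/2$. The resulting order is $2N+4+F$.

\subsection*{Case 3} Assume $4\leqslant m=k$. Then $v=f$ and $2v$ divides $e$, so $2v$ divides $N$ and $v\leqslant V/2$. If $g$ is even the order is $4g$, which is too small. If $g$ is odd, the choice $v=V/2$ gives $e=F$ and $k=4F/V\geqslant 8$, and $P$ exists by Theorem \ref{two}. The resulting order is $2N+2V$.

\medskip

When Case 1 occurs, its order exceeds those of the other two. Hence the largest order for the signatures in (1) is $\nu_0(g)$, and exactly one of these signatures attains it. Finally, $\nu_0(19)=96$ and $\nu_0(37)=192$, which excludes (3). \qed

\subsection*{Proof of Corollary \ref{density}}
By definition, $\nu_0(g)=4g+4$ if and only if either $V=2$, $F=4$ and $E\geqslant 16$, or $V=4$ and $E\geqslant 8F$. These are the two stated conditions. They have densities $1/8$ and $1/16$, while the exceptional genera have density zero. \qed

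\section{Proof of Theorem \ref{unique}}

The integer $\nu_0(g)$ is a positive multiple of four, so $\nu_0(g)\neq\nu_1(g)$. By the previous section, all nilpotent groups of order $\nu(g)$ act in genus $g$ with one and the same signature. Let $\Delta_g$ be a triangle group with this signature. We keep the notation of Cases 1--3. In Case 3 we have $t>1$, since $t=1$ would give $E=2F\leqslant VF$.

\begin{lemma}\label{conj}
Any two nilpotent subgroups of order $\nu(g)$ of $\Aut(X)$ are conjugate. Consequently, two surface kernels of $\Delta_g$ with nilpotent quotients of order $\nu(g)$ give isomorphic surfaces only if they are conjugate under $\mathscr{N}(\Delta_g)$.
\end{lemma}

\begin{proof}
In rows A, C and D these subgroups are Sylow subgroups of $\Aut(X)$, by (S4). In row B they equal $\Aut(X)$, by (S3). In Cases 1--3 we may assume that they are proper subgroups.

In Cases 1 and 2, by (S1), each of them corresponds to a point stabiliser under an epimorphism from a triangle group of signature $(0;2,3,2n)$ onto the symmetric group of degree three. This epimorphism is unique up to conjugation.

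In Case 3, by (S2), each of them corresponds to a subgroup of index two in a triangle group of signature $(0;2,4,n)$. This subgroup contains the generator of order $n$, and so it is unique.

For the last statement, an isomorphism of surfaces which conjugates one group to the other lifts to an element of $\mathscr{N}(\Delta_g)$.
\end{proof}

The next lemma produces several surface kernels of the same index. Let $\Delta=\langle x,y,z\rangle$ be a triangle group of signature $(0;p,m,k)$, where $m$ and $k$ are powers of $p$ and either
$$p=2,\ m\geqslant 4,\ k\geqslant 8 \qquad\text{or}\qquad p=3,\ m\geqslant 3,\ k\geqslant 9.$$
Let $\psi:\Delta\to\Lambda$ be the natural epimorphism onto the Euclidean triangle group with periods $(2,4,4)$ or $(3,3,3)$, respectively.

\begin{lemma}\label{twist}
Let $\Gamma_0$ be a surface kernel of $p$-power index in $\Delta$, modulo which $z^{k/p}$ is central. Let $M\geqslant[\Delta:\Gamma_0]$ be a power of $p$ with $M>k$, and with $M>2k$ if $m=4$. Then $\Delta$ has at least $p$ surface kernels of index $M$. One of them is preserved by every automorphism of $\Delta$ that preserves $\Gamma_0$ and $\ker\psi$.
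\end{lemma}

\begin{proof}
We have $\Lambda=\Z[\xi]\rtimes\langle\xi\rangle$, with $\xi=\omega_4$ or $\xi=\omega_3$. The subgroups containing $\Z[\xi]$, together with the ideals $(1-\xi)^i$, form a chain of characteristic subgroups $\Lambda_l$ of index $p^l$, for $l\geqslant 0$.

The groups $\Gamma_0\cap\psi^{-1}(\Lambda_l)$ are surface kernels. Their indices are unbounded, and grow by a factor $1$ or $p$ at each step. So there is an $l$ for which
$$\Gamma=\Gamma_0\cap\psi^{-1}(\Lambda_{l-1}) \quad\text{and}\quad \Gamma'=\Gamma_0\cap\psi^{-1}(\Lambda_l)$$
have indices $M$ and $pM$. The group $\Gamma$ has the stated invariance property.

Put $s=z^{k/p}$. As $\psi(s)=1$, the element $s$ is central in $\Delta/\Gamma'$. So is a generator $\tau$ of $\Gamma/\Gamma'$, and $\langle\tau,s\rangle\cong\Z_p^2$. For $0\leqslant i<p$, let $K_i$ be the preimage of $\langle\tau s^i\rangle$ in $\Delta$. These are $p$ distinct normal subgroups of index $M$, and $K_0=\Gamma$. To see that they are torsion-free, we check that none of $x$, $y^{m/p}$ and $s$ lies in $K_i$.

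The homomorphism $\Delta/\Gamma'\to\Lambda/\Lambda_l$ kills $s$ but not $\tau$. Hence $K_i\cap\ker\psi$ lies in $\Gamma'$ and is torsion-free. This deals with $s$, and with $y^{m/p}$ when $m>4$.

Every element of $K_i$ maps into $\langle s\rangle$ in $P=\Delta/\Gamma$. If $x\in K_i$, or if $m=3$ and $y\in K_i$, then $P=\langle z\rangle$ and $M=k$. If $m=4$ and $y^2\in K_i$, then $P/\langle s\rangle$ is generated by two elements of order at most two whose product has order $k/2$, so $M\leqslant 2k$. Both conclusions contradict the hypotheses.
\end{proof}

For $t$ prime to $p$, distinct surface kernels of $\Delta$ with $p$-group quotients $P$ give distinct surface kernels for the actions of $P\times\Z_t$ with signature $(0;p,mt,kt)$.

\subsection*{Even genus with $\nu_0(g)>\nu_1(g)$}
We are in Case 1 or Case 2. All epimorphisms $\Delta_g\to\Z_t$ have the same kernel, so it suffices to show that the relations between the generators of $P$ are determined. In Case 2 this is clear, since $P$ is dihedral. In Case 1, the conditions $V=2$ and $E\leqslant VF$ give $m=4$ and $|P|=2k$. So $xzx=z^j$ for some $j$. As $y^{-2}=z^{1+j}$ has order two, $j\equiv k/2-1\bmod k$. This proves uniqueness.

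Write $g=hu$ as in the statement. Then $F=2h$ and $E=2h\lambda(u+1)$, so Case 1 occurs exactly when $u\equiv 1\bmod 4$. This gives the stated values of $\nu(g)$.

The first curve is a cyclic cover of $\mathbb{P}^1$ of degree $u+1$, totally ramified over $2h+2$ points. The second has degree $2u+1$ and is totally ramified over $h+2$ points. Both therefore have genus $hu$. The first admits the automorphisms
$$(x,y)\mapsto(\omega_{2h}x,\eta y) \quad\text{and}\quad (x,y)\mapsto(1/x,\omega_4y/x),$$
where $\eta^{u+1}=-\omega_{2h}^{(u+1)/2}$. The second admits
$$(x,y)\mapsto(\omega_hx,-y) \quad\text{and}\quad (x,y)\mapsto(1/x,-y).$$
Together with the deck group, they generate a central extension of $\mathbf{D}_{2h}$ or of $\mathbf{D}_h$, respectively. This group is nilpotent of order $\nu(g)$, so the curves are extremal.

\subsection*{Odd genus with $\nu_0(g)>\nu_1(g)$}
Now $V\geqslant 4$. In Case 1 we apply Lemma \ref{twist} with $M=Vk$. For $\Gamma_0$ we take the kernel of the group of order $mk/2$ constructed in the proof of Theorem \ref{two}. We obtain two surface kernels of $\Delta_g$. The periods are distinct, so $\mathscr{N}(\Delta_g)=\Delta_g$, and the two surfaces are not isomorphic by Lemma \ref{conj}.

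In Case 3 we apply Lemma \ref{twist} with $m=k$ and $M=Vk/2$. The group $\Delta$ has exactly one surface kernel $\Gamma_0$ of index $k$, given by $z\mapsto 1$ and $x\mapsto k/2$ in $\Z_k$. The group $\mathscr{N}(\Delta_g)$ permutes the conjugacy classes of $y$ and $z$. It therefore acts on $\Delta$ and preserves both $\ker\psi$ and $\Gamma_0$. So one of the two resulting surface kernels of $\Delta_g$ is normal in $\mathscr{N}(\Delta_g)$, and is not conjugate to the other. Again there are two extremal surfaces.

\subsection*{Genera with $\nu_1(g)>\nu_0(g)$}
In rows A, B and C we apply Lemma \ref{twist} with $p=3$. We start from the smallest group of Proposition \ref{three} in rows A and B, and from $\Z_9$ in row C. This gives three surface kernels of $\Delta_g$. Since $[\mathscr{N}(\Delta_g):\Delta_g]\leqslant 2$, there are at least two extremal surfaces.

In row D write $\nu(g)=5^n$, where $n\geqslant 3$. Suppose that $n=3$. Then $g=26$, and indeed $\nu_0(26)=112<125$. A group of order $125$ generated by two elements of order five is free on these generators among the groups of exponent five and class two. So the surface kernel is unique.

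Suppose that $n\geqslant 4$, and put $R_i=\Z[\omega_5]/(1-\omega_5)^i$. All the elements of $R_i\rtimes\langle\omega_5\rangle$ outside $R_i$ have order five. The generators $x=(0,\omega_5)$ and $y=(1,\omega_5)$ of $R_{n-1}\rtimes\langle\omega_5\rangle$ define an action in which the abelian subgroup $R_{n-1}$, of index five, acts freely.

On the other hand, the generators $x=(1,1)$ and $y=(0,\omega_5)$ define an action of $R_3\rtimes\langle\omega_5\rangle$ with signature $(0;5,5,5)$. The centre of this group has order five, so $R_3$ is its only abelian subgroup of index five. By Lemma \ref{up}, this action is a quotient of an action of a group of order $5^n$ with the same signature. An abelian subgroup of index five of that group would be the preimage of $R_3$. It would contain $x$, and so would not act freely. By Lemma \ref{conj}, the two surfaces are not isomorphic. \qed

\subsection*{Proof of Corollary \ref{full}}
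Let $g$ be non-exceptional, and assume that the extremal signature $(0;2,mt,kt)$ has $m<k$ and $t>3$. We claim that $\Aut(X)=P\times\Z_t$ for every extremal surface $X$.

Otherwise, by (S1), we have $k=2m$ and $\Aut(X)$ acts with signature $(0;2,3,2n)$, where $n=mt$. The core $H$ of $P\times\Z_t$ in $\Aut(X)$ then acts with signature $(0;n,n,n)$. An element of $\Aut(X)$ permutes the conjugacy classes of the three canonical generators of $H$ cyclically. In $P\times\Z_t$ these generators are conjugate to $y$, $y$ and $z^2$, so their components in $\Z_t$ are $1$, $1$ and $-2$. An automorphism of $\Z_t$ can permute these cyclically only if $t$ divides three. This proves the claim.

For these genera, the surfaces considered in the corollary are therefore exactly the extremal ones. By \eqref{rh}, only $O(\log^3x)$ genera up to $x$ have $t\leqslant 3$.

For even $g$, the condition $m<k$ holds unless $g\equiv 6\bmod 8$, and this gives density $3/8$. For odd $g$ it holds exactly when $E\leqslant VF$. The genera with $V=2^a$, $F=2^bV$ and $E=2^cF$ form one residue class modulo $2^{a+b+c}$. These classes partition the genera, and their densities add up to one. Summing over $a\geqslant 2$, $b\geqslant 1$ and $1\leqslant c\leqslant a$ gives the density
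$$\Sigma_{a\geqslant 2}\,2^{-a}(1-2^{-a})=5/12.$$
We conclude by Theorem \ref{unique}. \qed

\end{document}
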